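\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\renewcommand{\P}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\y}{\boldsymbol y}
\newcommand{\M}{\mathcal M}
\newcommand{\nn}{\mathsf n}

\begin{document}

\title[Global solutions by transport noise: a short proof]{A short proof of global existence by transport noise for complex balanced reaction--diffusion systems}
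\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Regularization by noise, transport noise, enhanced dissipation, reaction--diffusion systems, complex balanced networks, Lyapunov functional.}
\subjclass[2020]{Primary: 60H50, Secondary: 60H15, 35K57}

\begin{abstract}
Agresti, Kniely and Tang showed that, under a suitable transport noise, complex balanced reaction--diffusion systems without boundary equilibria have global classical solutions with probability close to one, and that their spatial fluctuations decay at any prescribed exponential rate. We give a short proof of both results. To the $L^q$-energy of the fluctuation we add a small multiple of the energy of finitely many Fourier modes, and we apply the maximal inequality for nonnegative martingales. No scaling limit and no convergence to equilibrium is needed. As a consequence, the hypothesis on boundary equilibria can be dropped.
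\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper concerns the stochastic reaction--diffusion equations (RDEs)
\begin{equation}\label{eq:RDE}
\left\{
\begin{aligned}
\dd v_i-\nu_i\Delta v_i\,\dd t&=f_i(v)\,\dd t+\sqrt{c_d\nu}\sum_{k\in\Z^d_0}\sum_{\alpha=1}^{d-1}\theta_k(\sigma_{k,\alpha}\cdot\nabla)v_i\circ\dd W^{k,\alpha}_t,\\
v_i(0)&=v_{0,i},
\end{aligned}\right.
\end{equation}
posed on $\T^d=\R^d/\Z^d$ with $d\geq2$. The unknowns $v_1,\dots,v_\ell$ are concentrations, with diffusivities $\nu_i>0$. They react according to the law of mass action, so $f$ grows polynomially, with an order $h$ that may be large. The noise describes stirring by an incompressible velocity field that is white in time, with intensity $\nu$ and spectrum $\theta$. Precise definitions are in Section \ref{s:prelim}.

Without noise, classical solutions are global for quadratic reactions with mass control \cite{FMT20}, and entropy-dissipating systems of any order have global renormalized solutions \cite{F15}. For higher orders, global existence of classical solutions is not known in general; see \cite{P10,AKT}. Agresti, Kniely and Tang \cite{AKT} proved that a strong noise with a widely spread spectrum gives such solutions with high probability, for complex balanced networks without boundary equilibria. Our aim is to prove their result by a direct argument, which also covers every complex balanced network.

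\begin{theorem}[Informal version of Theorems \ref{t:global} and \ref{t:enhanced}]
Let $f$ come from a complex balanced network of order $h$. Fix $q>\frac{d(h-1)}2\vee2$, $N\geq 1$, $\chi>0$ and $\varepsilon\in(0,1)$. Suppose that $\nu$ is large and $\|\theta\|_{\ell^\infty}$ is small. Then, for every $v_0\geq0$ with $L^q$-norm at most $N$, with probability larger than $1-\varepsilon$ the classical solution of \eqref{eq:RDE} is global and its distance in $L^q$ from its spatial mean is $O(e^{-\chi t})$.
\end{theorem}

\subsection{Previous works}
Galeati \cite{G20} discovered that transport noise with a spread-out spectrum acts, in a scaling limit, like additional diffusion. This was used to delay or prevent blow-up in \cite{FL21,FGL21}, and to prove enhanced dissipation in \cite{FGL24,L21}. An approach to enhanced dissipation through the equations for the Fourier coefficients is given in \cite{LTZ}. For RDEs with mass control, Agresti \cite{A22} obtained existence up to any given finite time, and global existence when the mass decays exponentially.

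The proof in \cite{AKT} has three stages. A scaling limit compares a truncated version of \eqref{eq:RDE} with a deterministic system with large diffusion. Uniform entropy--entropy dissipation estimates show that this system approaches a positive equilibrium. A stochastic stability theorem near the equilibrium then continues the solution for all times. Enhanced dissipation is derived afterwards, by a separate argument.

Our proof borrows from several sources. The idea that strong diffusion damps fluctuations whatever the spatial mean does, as long as the mean stays bounded, goes back to Conway, Hoff and Smoller \cite{CHS78}; see \cite{CMT21} for systems with mass dissipation. The treatment of high modes by diffusion and of finitely many low modes by the flow is familiar from \cite{CKRZ08} and its nonlinear applications \cite{KX16,IXZ21}. Closest in technique is the work of Agresti, Butori and Luongo \cite[Subsection 1.2.2]{ABL} on hyperviscous Navier--Stokes equations. They prove enhanced dissipation using a Hilbert norm that weights low and high frequencies differently, together with Doob's inequality. Global existence is obtained there beforehand, through a scaling limit.

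\subsection{Novelties}
\begin{itemize}[leftmargin=*]
\item \emph{One functional proves both theorems.} We build a modified energy in $L^q$, for the equation without truncation, and use it to prove global existence itself. None of the three stages above is needed. From the theory of SPDEs we use only It\^o's formula and the local theory of \cite{AV23}, on which the statement in \cite{AKT} also rests. No result of \cite{AKT} is used.
\item \emph{Fewer hypotheses.} The entropy serves only to bound the mass. Hence boundary equilibria are allowed, and no condition is placed on the conserved quantities or on the positivity of the initial means. For enhanced dissipation, the extra integrability required in \cite{AKT} when $d\geq5$ is not needed, and the constant is deterministic.
\end{itemize}
For example, every single reversible reaction is covered. This includes autocatalytic ones such as $S_1+2S_2\rightleftarrows2S_1+S_2$, which has boundary equilibria for every value of the total mass. On the other hand, our method says nothing about convergence to equilibrium.

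\subsection{Notation}
We write $\overline w=\int_{\T^d}w\,\dd x$, and $\langle\cdot,\cdot\rangle$ for the inner product of $L^2$. For $w:\T^d\to\R^\ell$ we set $\|w\|_r=\max_i\|w_i\|_{L^r}$. This norm is nondecreasing in $r$, and $\|w\|_r\leq\||w|\|_{L^r}\leq\ell\|w\|_r$. The Bessel potential and Besov spaces on $\T^d$ are $H^{s,q}$ and $B^s_{q,p}$.

We fix a real orthonormal basis $(e_j)_{j\geq1}$ of the mean-zero functions in $L^2(\T^d)$, consisting of the functions $\sqrt2\cos(2\pi k\cdot x)$ and $\sqrt2\sin(2\pi k\cdot x)$. It is ordered so that $-\Delta e_j=\lambda_je_j$ with $4\pi^2=\lambda_1\leq\lambda_2\leq\cdots$. Thus $|e_j|\leq\sqrt2$ and $|\nabla e_j|^2\leq2\lambda_j$.

\section{Preliminaries}\label{s:prelim}

\subsection{Reaction networks}
A network consists of reactions $\y_n\to\y_n'$, $n=1,\dots,m$, with rate constants $k_n>0$. The entries of the complexes $\y_n,\y_n'\in\R^\ell$ are nonnegative integers or, more generally, lie in $\{0\}\cup[1,\infty)$. The mass action nonlinearity is
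\[
f(y)=\sum_{n=1}^mk_n\,y^{\y_n}(\y_n'-\y_n),\qquad y^{\y_n}=\prod_{i=1}^\ell y_i^{y_{n,i}},\qquad y\in[0,\infty)^\ell .
\]
It is extended to $\R^\ell$ by taking positive parts. It is quasi-positive: $f_i(y)\geq0$ if $y\geq0$ and $y_i=0$. With $h=\max_n\sum_iy_{n,i}$ we have
\begin{equation}\label{eq:lip}
|f(y)-f(y')|\leq C(1+|y|^{h-1}+|y'|^{h-1})|y-y'|.
\end{equation}
Replacing $h$ by $h\vee(1+\frac4d)$ preserves \eqref{eq:lip} and the number $\frac{d(h-1)}2\vee2$. We may therefore assume $h>1$.

The network is \emph{complex balanced} if there is $c\in(0,\infty)^\ell$ such that
\begin{equation}\label{eq:cb}
\sum_{n:\,\y_n=\y}k_nc^{\y_n}=\sum_{n:\,\y_n'=\y}k_nc^{\y_n}\qquad\text{for every complex }\y.
\end{equation}
We fix one such $c$, independently of the initial data, and set
\[
H(y)=\sum_{i=1}^\ell\Big(y_i\log\frac{y_i}{c_i}-y_i+c_i\Big).
\]
Then $|y|-C\leq H(y)\leq C(1+|y|^2)$ on $[0,\infty)^\ell$. We recall the inequality of Horn and Jackson \cite{HJ72}. Let $y\in(0,\infty)^\ell$ and $z=\nabla H(y)=(\log(y_i/c_i))_i$. By convexity of the exponential and \eqref{eq:cb},
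\begin{equation}\label{eq:HJ}
f(y)\cdot\nabla H(y)=\sum_nk_nc^{\y_n}e^{\y_n\cdot z}(\y_n'-\y_n)\cdot z
\leq\sum_nk_nc^{\y_n}\big(e^{\y_n'\cdot z}-e^{\y_n\cdot z}\big)=0.
\end{equation}

\subsection{Description of the noise}
The noise is that of \cite{FL21,AKT}. Put $c_d=d/(d-1)$ and $\Z^d_0=\Z^d\setminus\{0\}$. Throughout, $\theta=(\theta_k)_{k\in\Z^d_0}$ is real, finitely supported and radial, with $\|\theta\|_{\ell^2}=1$. Split $\Z^d_0$ into disjoint sets $\Z^d_+$ and $\Z^d_-=-\Z^d_+$. Let $(\nn_{k,\alpha})_{\alpha=1}^{d-1}$ be an orthonormal basis of $k^\perp$ with $\nn_{-k,\alpha}=\nn_{k,\alpha}$, and let $B^{k,\alpha}$ be independent real Brownian motions on a filtered probability space. In \eqref{eq:RDE}, $\sigma_{k,\alpha}=\nn_{k,\alpha}e^{2\pi\mathrm ik\cdot x}$ and $W^{\pm k,\alpha}=B^{k,\alpha}\pm\mathrm iB^{-k,\alpha}$ for $k\in\Z^d_+$.

We use the real form of the noise, with the divergence-free fields
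\[
b_{k,\alpha}(x)=2\sqrt{c_d\nu}\,\theta_k\,\nn_{k,\alpha}\times
\begin{cases}\cos(2\pi k\cdot x),&k\in\Z^d_+,\\ \sin(2\pi k\cdot x),&k\in\Z^d_-.\end{cases}
\]
They have two properties:
\begin{gather}
\sum_{k,\alpha}b_{k,\alpha}\otimes b_{k,\alpha}=2\nu\,\mathrm{Id},\label{eq:cov}\\
\sum_{k,\alpha}\langle b_{k,\alpha},F\rangle^2\leq4\nu\|\theta\|_{\ell^\infty}^2\|F\|_{L^2}^2\qquad\text{for }F\in L^2(\T^d;\R^d).\label{eq:bessel}
\end{gather}
Indeed, pairing $k$ with $-k$ turns the sum in \eqref{eq:cov} into $2c_d\nu\sum_k\theta_k^2(\mathrm{Id}-k\otimes k/|k|^2)$, and $\sum_k\theta_k^2\,k\otimes k/|k|^2=\mathrm{Id}/d$ by radial symmetry. Estimate \eqref{eq:bessel} is Bessel's inequality, since the $b_{k,\alpha}$ are orthogonal and $\|b_{k,\alpha}\|_{L^2}^2=2c_d\nu\theta_k^2\leq4\nu\theta_k^2$.

As in \cite{AKT}, equation \eqref{eq:RDE} is understood in its It\^o form
\begin{equation}\label{eq:ito}
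\dd v_i=\big[(\nu+\nu_i)\Delta v_i+f_i(v)\big]\dd t+\sum_{k,\alpha}b_{k,\alpha}\cdot\nabla v_i\,\dd B^{k,\alpha}.
\end{equation}

\section{Statement of the main results}

\subsection{Solution concept and local well-posedness}
We use the same solutions as \cite{AV23,AKT}.

\begin{definition}
Let $p,q\in(2,\infty)$, $\delta\in[1,2)$ and $\kappa\in[0,\frac p2-1)$. A stopping time $\tau$ and a progressively measurable process $v$ on $[0,\tau)$ form a \emph{local $(p,\kappa,\delta,q)$-solution} if there are stopping times $\varsigma_n\uparrow\tau$ such that, a.s.\ for all $i$ and $n$,
\[
v_i\in L^p\big((0,\varsigma_n),t^\kappa\dd t;H^{2-\delta,q}\big),\qquad f_i(v)\in L^p\big((0,\varsigma_n),t^\kappa\dd t;H^{-\delta,q}\big),
\]
and the integrated form of \eqref{eq:ito}, with initial value $v_0$, holds in $H^{-\delta,q}$ on $[0,\varsigma_n]$. It is \emph{the $(p,\kappa,\delta,q)$-solution} if it extends every local one.
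\end{definition}

From now on the parameters satisfy
\begin{equation}\label{eq:param}
q>\frac{d(h-1)}2\vee2,\quad\ \delta\in(1,2),\quad\ q>\frac d{d-\delta},\quad\ p\geq\frac2{2-\delta}\vee q,\quad\ \kappa=p\Big(1-\frac\delta2\Big)-1.
\end{equation}
In particular $L^q\hookrightarrow B^0_{q,p}$. We quote the following facts from Agresti and Veraar \cite{AV23}; see also \cite[Theorem 3.3]{A22}. They hold for each fixed $(\nu,\theta)$, and no uniformity in the noise is asserted.

\begin{proposition}[Local theory \cite{AV23}]\label{p:local}
Assume \eqref{eq:param}, and let $v_0\in L^q(\T^d;\R^\ell)$ be nonnegative.
\begin{enumerate}[{\rm(1)},leftmargin=*]
\item\label{it:ex} The $(p,\kappa,\delta,q)$-solution $(v,\tau)$ exists. Almost surely $\tau>0$, $v\geq0$ and
\[
v\in C([0,\tau);B^0_{q,p})\cap C((0,\tau)\times\T^d)\cap L^2_{\loc}((0,\tau);H^1).
\]
For integer stoichiometric coefficients the solution is classical: on $(0,\tau)\times\T^d$ it is $C^\infty$ in space and locally $\vartheta$-H\"older in time for all $\vartheta<\frac12$.
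\item\label{it:blow} $\P\big(\tau<\infty,\ \sup_{t<\tau}\|v(t)\|_q<\infty\big)=0$.
\item\label{it:smooth} If $v_0$ is smooth, then $v\in C([0,\tau);L^q)$ a.s.
\item\label{it:cont} There are constants $C_0,T_0,\varepsilon_0>0$ and a stopping time $\tau_*>0$ such that the following holds. If $(v',\tau')$ is the solution with datum $v_0'\geq0$ and $\|v_0-v_0'\|_q\leq\varepsilon_0$, then for $t\leq T_0$ and $\gamma\in(0,1]$,
\[
\P\Big(t<\tau\wedge\tau',\ \sup_{s\leq t}\|v(s)-v'(s)\|_{B^0_{q,p}}<\gamma\Big)\geq1-C_0\gamma^{-p}\|v_0-v_0'\|_q^p-C_0\P(\tau_*\leq t).
\]
\end{enumerate}
\end{proposition}

In \cite{AV23}, item \ref{it:ex} is contained in Proposition 3.1 and Theorems 2.7, 2.13 and 4.2, item \ref{it:blow} in Corollary 2.11, and item \ref{it:cont} in Proposition 3.3. By Proposition 3.5 there, different admissible parameters give the same solution. Item \ref{it:smooth} is then Proposition 3.1 with $\kappa=0$ and a larger $p$, for which the trace space $B^{2-\delta-2/p}_{q,p}$ embeds into $L^q$.

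Item \ref{it:smooth} extends to all data. This is also noted in \cite[Lemma 3.3]{AKT}. We prove it in Appendix \ref{app}, which is the only place where items \ref{it:smooth} and \ref{it:cont} are used.

\begin{lemma}[Continuity at the initial time]\label{l:cont}
In the setting of Proposition \ref{p:local}, $v\in C([0,\tau);L^q)$ a.s.
\end{lemma}

\subsection{Main results}

\begin{theorem}[Global classical solutions]\label{t:global}
Let the network be complex balanced. Fix $q>\frac{d(h-1)}2\vee2$, $N\geq1$ and $\varepsilon\in(0,1)$. There is $\eta>0$ such that the following holds whenever
\begin{equation}\label{eq:noise}
\nu^{-1}+\|\theta\|_{\ell^\infty}^2\leq\eta.
\end{equation}
For all $p,\delta,\kappa$ as in \eqref{eq:param} and all $v_0\geq0$ with $\|v_0\|_q\leq N$, the $(p,\kappa,\delta,q)$-solution of \eqref{eq:RDE} satisfies
\[
\P(\tau=\infty)>1-\varepsilon.
\]
\end{theorem}

Condition \eqref{eq:noise} holds if $\nu$ is large and $\theta$ is a multiple of the indicator function of a large ball in $\Z^d_0$. Thus Theorem \ref{t:global} contains \cite[Theorem 3.4]{AKT}.

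\begin{theorem}[Enhanced dissipation]\label{t:enhanced}
In Theorem \ref{t:global}, fix also $\chi>0$ and put $D=\sqrt{5\ell/\varepsilon}$. Then $\eta$ can be chosen so that, for each of the solutions considered there, there is a stopping time $\mu\leq\tau$ with $\P(\mu=\infty)>1-\varepsilon$ and, a.s.,
\begin{equation}\label{eq:decay}
\|v(t)-\overline v(t)\|_a\leq De^{-\chi t}\|v_0-\overline{v_0}\|_a\qquad\text{for all }t<\mu\text{ and }a\in\{2,q\}.
\end{equation}
\end{theorem}

Since $D$ is deterministic and $\|v_0-\overline{v_0}\|_2\leq\|v_0\|_2$, this contains \cite[Theorem 3.5]{AKT}, for all moment exponents at once.

\begin{remark}[Mass dissipation]
Complex balance is used only in Lemma \ref{l:mass}. Let $f$ be any quasi-positive map that satisfies \eqref{eq:lip} and $\sum_i\alpha_if_i\leq0$ on $[0,\infty)^\ell$, with weights $\alpha_i>0$. Then the conclusion of that lemma follows by integrating \eqref{eq:ito} in space. Hence both theorems hold for such $f$ as well.
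\end{remark}

\subsection{Proof strategy}
Let $u=v-\overline v$. The entropy bounds $\overline v$. As long as $\|u\|_q$ stays below a level $R$, the reaction therefore acts on $u$ like a subcritical potential. Let $E$ be the $L^q$-energy of $u$, and let $Q$ be the energy of its first $J$ Fourier modes.

The noise does not appear in the balance for $E$. There, molecular diffusion dominates the reaction on all but finitely many modes. Schematically, for any given $\Lambda$ and suitable $J$ and $A$,
\[
\dd E\leq(-\Lambda E+AQ)\,\dd t.
\]
The low modes are damped by the term $\nu\Delta$ in \eqref{eq:ito}, while by \eqref{eq:bessel} the noise feeds them only weakly:
\[
\dd Q\leq\big(-\nu Q+C(1+\nu\|\theta\|_{\ell^\infty}^2)E\big)\dd t+\dd(\text{martingale}).
\]
In $\Phi=E+\frac A\nu Q$ the terms $\pm AQ$ cancel, and the remaining error is small under \eqref{eq:noise}. So $\Phi$ decays exponentially up to a martingale. Moreover $E\leq\Phi\leq2E$, however large $A$ and $J$ are. This allows us to fix $R$ first, in terms of $N$ and $\varepsilon$ only, and to conclude from the maximal inequality that the level $R$ is unlikely ever to be reached.

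The two inequalities are made precise in Proposition \ref{p:energy} and Lemma \ref{l:low}.

\section{Pathwise estimates}\label{s:path}
In this section and the next, $(v,\tau)$ is the solution with datum $v_0\geq0$, $\|v_0\|_q\leq N$. Constants may depend on the network, $d$, $(\nu_i)_i$, $q$ and $N$. They never depend on $\nu$, $\theta$, $p$, $\delta$ or $v_0$. Put
\[
u=v-\overline v,\qquad g=f(v)-\overline{f(v)}.
\]
Testing \eqref{eq:ito} with the constant function $1$ gives $\dd\overline v=\overline{f(v)}\,\dd t$. Hence $u$ solves \eqref{eq:ito} with $f(v)$ replaced by $g$.

\subsection{Chain rule and bound on the mass}

\begin{lemma}[Chain rule]\label{l:chain}
Let $(w,F)$ be $(v_i,f_i(v))$ or $(u_i,g_i)$, and let $\varphi\in C^2(\R)$. Almost surely, $\int_{\T^d}\varphi(w)\,\dd x$ is locally absolutely continuous on $(0,\tau)$ and
\[
\frac{\dd}{\dd t}\int_{\T^d}\varphi(w)\,\dd x=\int_{\T^d}\big(\varphi'(w)F-\nu_i\varphi''(w)|\nabla w|^2\big)\dd x.
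\]
\end{lemma}

\begin{proof}
On compact subintervals of $(0,\tau)$, both $w$ and $F$ are bounded and $w\in L^2_tH^1_x$. After localization, It\^o's formula (\cite[Section 3]{Kry13} or \cite[Appendix A]{DHV16}) gives
\begin{align*}
\dd\int_{\T^d}\varphi(w)\,\dd x={}&\int_{\T^d}\Big(\varphi'(w)F+\varphi''(w)\Big[\frac12\sum_{k,\alpha}|b_{k,\alpha}\cdot\nabla w|^2-(\nu+\nu_i)|\nabla w|^2\Big]\Big)\dd x\,\dd t\\
&+\sum_{k,\alpha}\Big(\int_{\T^d}b_{k,\alpha}\cdot\nabla[\varphi(w)]\,\dd x\Big)\dd B^{k,\alpha}.
\end{align*}
The expression in large square brackets equals $-\nu_i|\nabla w|^2$ by \eqref{eq:cov}. The last line vanishes because $\operatorname{div}b_{k,\alpha}=0$.
\end{proof}

\begin{lemma}[Bound on the mass]\label{l:mass}
There is a constant $M$ such that $|\overline v(t)|\leq M$ for all $t<\tau$, a.s.
\end{lemma}

\begin{proof}
Let $\gamma\in(0,\frac12)$ and $v^\gamma=v+(\gamma,\dots,\gamma)$. Each summand of $H$ is convex. By Lemma \ref{l:chain} and \eqref{eq:HJ}, for $0<s<t<\tau$,
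\[
\int_{\T^d}\big(H(v^\gamma(t))-H(v^\gamma(s))\big)\dd x\leq\int_s^t\!\!\int_{\T^d}\big(f(v)-f(v^\gamma)\big)\cdot\nabla H(v^\gamma)\,\dd x\,\dd t'.
\]
As $v$ is bounded on $[s,t]\times\T^d$, the right-hand side is $O(\gamma|\log\gamma|)$ pathwise. Letting $\gamma\downarrow0$ along a sequence, we obtain
\[
|\overline v(t)|\leq C+\int_{\T^d}H(v(t))\,\dd x\leq C+\int_{\T^d}H(v(s))\,\dd x\leq C'(1+\|v(s)\|_q^2).
\]
Now let $s\downarrow0$ and use Lemma \ref{l:cont}.
\end{proof}

\subsection{The energy of the fluctuation}
Fix $a\in\{2,q\}$ and $R>2N$. Note that $\|u(0)\|_q\leq2N$, and define the stopping time
\[
\tau_R=\inf\{t\in[0,\tau):\|u(t)\|_q\geq R\},\qquad\inf\emptyset=\tau.
\]
We use the exponents
\[
\rho=\frac q{h-1},\qquad\rho'=\frac\rho{\rho-1},\qquad r=a\rho',\qquad\frac1\beta=\frac1\rho+\frac1r=1-\frac{a-1}r.
\]
The subcriticality of $q$ says that $\rho>d/2$. Equivalently, the embedding $H^1(\T^d)\hookrightarrow L^{2\rho'}(\T^d)$ is compact.

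\begin{lemma}[The reaction term]\label{l:reaction}
There is $L=L(R)$ such that $\|g(t)\|_\beta\leq L\|u(t)\|_r$ for $0<t<\tau_R$, a.s.
\end{lemma}

\begin{proof}
Let $G=f(v)-f(\overline v)$, so that $g=G-\overline G$. By \eqref{eq:lip} and Lemma \ref{l:mass}, $|G|\leq C(1+|u|^{h-1})|u|$. H\"older's inequality gives
\[
\|g\|_\beta\leq2\|G\|_\beta\leq C\big\|1+|u|^{h-1}\big\|_{L^\rho}\|u\|_r\leq C\big(1+(\ell R)^{h-1}\big)\|u\|_r.\qedhere
\]
\end{proof}

The next lemma is a nonlinear variant of Ehrling's lemma, with the usual proof.

\begin{lemma}[Diffusion controls all but finitely many modes]\label{l:ehrling}
For every $K>0$ there is $J\in\N$ such that every $w\in H^1(\T^d)\cap L^\infty(\T^d)$ with $\overline w=0$ satisfies
\[
K\|w\|_{L^r}^a\leq\int_{\T^d}|w|^{a-2}|\nabla w|^2\,\dd x+J\sum_{j\leq J}|\langle w,e_j\rangle|^a.
\]
\end{lemma}

\begin{proof}
Suppose not. By homogeneity, for each $J$ there is such a function $w_J$ with $\|w_J\|_{L^r}=1$ for which the right-hand side is less than $K$. Put $z_J=|w_J|^{a/2-1}w_J$. Then $\|z_J\|_{L^{2\rho'}}=1$ and $\|\nabla z_J\|_{L^2}^2\leq a^2K/4$. So a subsequence of $(z_J)$ converges in $L^{2\rho'}$. Since
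\[
|w_J-w_{J'}|^{a/2}\leq2^{a/2}|z_J-z_{J'}|,
\]
the corresponding subsequence of $(w_J)$ converges in $L^r$, to some $w$ with $\|w\|_{L^r}=1$. But $\overline{w_J}=0$, and $|\langle w_J,e_j\rangle|^a<K/J$ for $j\leq J$. All Fourier coefficients of $w$ therefore vanish, a contradiction.
\end{proof}

Given $J\in\N$, define
\[
E=\sum_{i=1}^\ell\|u_i\|_{L^a}^a,\qquad X_{ij}=\langle u_i,e_j\rangle,\qquad Q=\sum_{i=1}^\ell\sum_{j\leq J}|X_{ij}|^a.
\]
Since $a\geq2$, we have $\sum_j|X_{ij}|^a\leq(\sum_jX_{ij}^2)^{a/2}\leq\|u_i\|_{L^2}^a\leq\|u_i\|_{L^a}^a$. Hence, for every $J$,
\begin{equation}\label{eq:compare}
Q\leq E\qquad\text{and}\qquad\|u\|_a^a\leq E\leq\ell\|u\|_a^a\leq\ell\|u\|_r^a.
\end{equation}

\begin{proposition}[Pathwise energy inequality]\label{p:energy}
For every $\Lambda>0$ there are $J\in\N$ and $A>0$, depending on $R$ and $\Lambda$, such that a.s.
\[
\frac{\dd E}{\dd t}\leq-\Lambda\|u\|_r^a+AQ\qquad\text{a.e.\ on }(0,\tau_R).
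\]
\end{proposition}

\begin{proof}
Let $\nu_*=\min_i\nu_i$. By H\"older's inequality and Lemma \ref{l:reaction},
\[
\int_{\T^d}|u_i|^{a-1}|g_i|\,\dd x\leq\|u\|_r^{a-1}\|g\|_\beta\leq L\|u\|_r^a.
\]
So Lemma \ref{l:chain} with $\varphi(x)=|x|^a$ gives
\[
\frac{\dd E}{\dd t}\leq-\nu_*\sum_i\int_{\T^d}|u_i|^{a-2}|\nabla u_i|^2\,\dd x+a\ell L\|u\|_r^a.
\]
Apply Lemma \ref{l:ehrling} to each $u_i$ with $K=(\Lambda+a\ell L)/\nu_*$, and set $A=\nu_*J$.
\end{proof}

\section{A Lyapunov functional -- Proof of Theorems \ref{t:global} and \ref{t:enhanced}}
We keep the notation of Section \ref{s:path}.

\subsection{The low modes}

\begin{lemma}[Damping of the low modes]\label{l:low}
For each $J$ there is $C_1=C_1(R,J)\geq1$ such that $\dd Q=\psi\,\dd t+\dd\M$ on $(0,\tau_R)$, where
\[
\psi\leq-\nu Q+C_1\big(1+\nu\|\theta\|_{\ell^\infty}^2\big)\|u\|_r^a.
\]
Here $\M$ is a finite sum of It\^o integrals whose integrands are bounded and vanish after $\tau_R$.
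\end{lemma}

\begin{proof}
Testing the equation for $u_i$ with $e_j$ gives
\[
\dd X_{ij}=\big[-(\nu+\nu_i)\lambda_jX_{ij}+\langle g_i,e_j\rangle\big]\dd t-\sum_{k,\alpha}\langle b_{k,\alpha},u_i\nabla e_j\rangle\,\dd B^{k,\alpha}.
\]
For $j\leq J$ and $0<t<\tau_R$, we have $|X_{ij}|\leq\|u\|_2\leq\|u\|_r$. Lemma \ref{l:reaction} and \eqref{eq:bessel} also give
\[
|\langle g_i,e_j\rangle|\leq2L\|u\|_r,\qquad\sum_{k,\alpha}\langle b_{k,\alpha},u_i\nabla e_j\rangle^2\leq8\lambda_J\nu\|\theta\|_{\ell^\infty}^2\|u\|_r^2.
\]
By the one-dimensional It\^o formula and $\lambda_j\geq1$, the drift of $|X_{ij}|^a$ is at most
\[
-\nu|X_{ij}|^a+\big(2aL+4a^2\lambda_J\nu\|\theta\|_{\ell^\infty}^2\big)\|u\|_r^a.
\]
Now sum over $i$ and $j\leq J$. The stochastic integrands are $-a|X_{ij}|^{a-2}X_{ij}\langle b_{k,\alpha},u_i\nabla e_j\rangle\mathbf 1_{\{t<\tau_R\}}$. They are bounded because $\|u\|_2\leq R$ before $\tau_R$.
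\end{proof}

\subsection{Decay up to the exit time}

\begin{proposition}\label{p:max}
Let $a\in\{2,q\}$, $R>2N$ and $\chi>0$. There is $\eta>0$ such that \eqref{eq:noise} implies
\[
\P\Big(\sup_{t<\tau_R}e^{\chi t}\|u(t)\|_a\geq z\Big)\leq\frac{2\ell\,\|u(0)\|_a^a}{z^a}\qquad\text{for all }z>0.
\]
\end{proposition}

\begin{proof}
Take $J$ and $A$ from Proposition \ref{p:energy} with $\Lambda=2\ell a\chi+1$. Then take $C_1$ from Lemma \ref{l:low}, and set $\eta=1/(AC_1)$. Define
\[
\Phi=E+\frac A\nu\,Q.
\]
Under \eqref{eq:noise} we have $A/\nu\leq1$. So \eqref{eq:compare} yields
\begin{equation}\label{eq:Phi}
\|u\|_a^a\leq\Phi\leq2\ell\|u\|_a^a\leq2\ell\|u\|_r^a.
\end{equation}
By Proposition \ref{p:energy} and Lemma \ref{l:low}, the drift of $\Phi$ on $(0,\tau_R)$ is at most
\[
-\Lambda\|u\|_r^a+AQ-AQ+AC_1\big(\nu^{-1}+\|\theta\|_{\ell^\infty}^2\big)\|u\|_r^a\leq-2\ell a\chi\|u\|_r^a\leq-a\chi\Phi.
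\]
We integrate $\dd(e^{a\chi t}\Phi)$ from $s>0$ to $t$, and let $s\downarrow0$ using Lemma \ref{l:cont}. This gives, a.s.,
\[
e^{a\chi t}\Phi(t)\leq Z_t:=\Phi(0)+\frac A\nu\int_0^te^{a\chi s}\,\dd\M_s\qquad\text{for all }t<\tau_R.
\]
The process $Z$ is a continuous martingale on $[0,\infty)$. It is nonnegative before $\tau_R$ and constant afterwards, hence nonnegative for all times. Doob's maximal inequality gives $\P(\sup_tZ_t\geq z^a)\leq\Phi(0)/z^a$, and \eqref{eq:Phi} finishes the proof.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorems \ref{t:global} and \ref{t:enhanced}]
It suffices to prove Theorem \ref{t:enhanced}, since $\mu\leq\tau$ there. Recall that $D=\sqrt{5\ell/\varepsilon}>1$, and set $R=3ND$. Let $\eta$ be the smaller of the two constants given by Proposition \ref{p:max} for $a=2$ and $a=q$.

If $u(0)=0$, Proposition \ref{p:max} shows that $u=0$ on $[0,\tau_R)$ a.s. Then $\tau_R=\tau$, and we set $\mu=\tau$. Otherwise, set
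\[
\mu=\inf\big\{t\in[0,\tau):\ e^{\chi t}\|u(t)\|_a\geq D\|u(0)\|_a\ \text{ for some }a\in\{2,q\}\big\},\qquad\inf\emptyset=\tau.
\]
This is a stopping time by Lemma \ref{l:cont}. On $\{\mu<\tau\}$, continuity gives $\|u(t)\|_q\leq2ND<R$ on $[0,\mu]$, so $\mu<\tau_R$. Proposition \ref{p:max} with $z=D\|u(0)\|_a$ therefore yields
\[
\P(\mu<\tau)\leq\frac{2\ell}{D^2}+\frac{2\ell}{D^q}\leq\frac{4\ell}{D^2}<\varepsilon.
\]

In both cases \eqref{eq:decay} holds and $\P(\mu=\tau)>1-\varepsilon$. On $\{\mu=\tau\}$, Lemma \ref{l:mass} gives
\[
\sup_{t<\tau}\|v(t)\|_q\leq M+2ND.
\]
By Proposition \ref{p:local}\ref{it:blow}, $\tau=\infty$ a.s.\ on this event. Hence $\P(\mu=\infty)>1-\varepsilon$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{l:cont}}\label{app}
By Proposition \ref{p:local}\ref{it:ex}, only continuity at $t=0$ has to be shown. As in \cite[Appendix A]{AKT}, we approximate the data and use uniform convexity.

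Let $N=1\vee\|v_0\|_q$. By mollification, choose smooth $v_0^n\geq0$ with $\|v_0^n\|_q\leq N$ and $\|v_0^n-v_0\|_q\leq n^{-2}$. A superscript $n$ marks the objects associated with $v_0^n$. We take $a=q$, so that $E=\sum_i\|u_i\|_{L^q}^q$.

\smallskip
\noindent\emph{Step 1: A bound for smooth data.}
By Proposition \ref{p:local}\ref{it:smooth}, Lemma \ref{l:cont} holds for $v^n$. So Section \ref{s:path} applies to $v^n$. Proposition \ref{p:energy} with $\Lambda=1$ and $R=4\ell N$, together with \eqref{eq:compare}, gives $E^n(t)\leq e^{At}E^n(0)$ for $t<\tau_R^n$. The constant $A$ does not depend on $n$. Let $T=A^{-1}\log2$. For $t<T\wedge\tau^n_R$ we get $\|u^n(t)\|_q^q\leq2\ell(2N)^q<R^q$. By continuity, the level $R$ is not reached before $T\wedge\tau^n$. Therefore
\begin{equation}\label{eq:approx}
E^n(t)\leq e^{At}E^n(0)\qquad\text{for all }t<T\wedge\tau^n,\ \text{a.s.}
\end{equation}

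\smallskip
\noindent\emph{Step 2: Passage to the limit.}
Fix $t<T\wedge T_0$, and let
\[
\Omega_n=\Big\{t<\tau\wedge\tau^n,\ \sup_{s\leq t}\|v(s)-v^n(s)\|_{B^0_{q,p}}<\tfrac1n\Big\}.
\]
By Proposition \ref{p:local}\ref{it:cont},
\[
\P\big(\limsup_n\Omega_n\big)\geq\limsup_n\P(\Omega_n)\geq1-C_0\P(\tau_*\leq t).
\]
On $\limsup_n\Omega_n$, along a subsequence, $u^n(s)\to u(s)$ in distributions for every $s\leq t$. Lower semicontinuity of the norm and \eqref{eq:approx} then give $E(s)\leq e^{As}E(0)$ for all $s\leq t$. Since $\P(\tau_*\leq t)\to0$ as $t\downarrow0$, we conclude that
\[
\limsup_{s\downarrow0}E(s)\leq E(0)\quad\text{a.s.}
\]
By Proposition \ref{p:local}\ref{it:ex}, as $s\downarrow0$ we have $\overline v(s)\to\overline{v_0}$, and $u(s)\to u(0)$ in distributions. The latter convergence is thus weak in $L^q(\T^d\times\{1,\dots,\ell\})$. This space is uniformly convex and its norm is $E^{1/q}$, so the convergence is strong. Hence $v(s)\to v_0$ in $L^q$ a.s. \qed

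\end{document}
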